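\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{theoremintro}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theoremi}[theoremintro]{Theorem}

\newcommand{\sC}{{\mathscr C}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\sQ}{{\mathscr Q}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Ent}{{\rm H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Entropy, Shearer's inequality, and Shannon orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kerr and Li that Shannon orbit equivalent free p.m.p.\ actions
of finitely generated virtually Abelian groups have equal entropy. It rests on a form of Shearer's
inequality in which each coordinate may be chosen according to the values seen at the earlier ones,
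and it treats all finitely generated amenable groups at once. A small addition covers
all countable amenable groups that are not locally finite, which answers a question of Kerr and Li.
\end{abstract}

\maketitle

The orbits of a free ergodic p.m.p.\ (probability-measure-preserving) action of a countably infinite
amenable group carry no record of its entropy, since by the theorems of Dye and Ornstein--Weiss all such
actions are orbit equivalent \cite{Dye59,OrnWei80}. Whatever entropy is gained or lost under
an orbit equivalence is accounted for by the cocycles: Rudolph and Weiss showed that the two actions have
the same entropy relative to the $\sigma$-algebra that the cocycles generate \cite{RudWei00}. One can then ask
which finiteness conditions on the cocycles force the absolute entropies to agree.

Austin proved that integrability is such a condition when the groups are finitely generated and
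amenable \cite{Aus16}. If the groups are not virtually cyclic, his argument only requires the cocycle
partitions to have finite Shannon entropy. Kerr and Li named this weaker relation Shannon orbit equivalence
and showed that it preserves entropy for amenable groups that are neither virtually cyclic nor
locally finite \cite{KerLi21}. They later reached $\Zb$ by proving invariance for
finitely generated virtually Abelian groups \cite[Theorem~A]{KerLi24}. Our purpose is to give a
simple proof of this last theorem. As the proof uses nothing about the groups beyond finite generation
and amenability, we state the result in that generality.

\begin{theoremi}\label{T-fg}
Suppose that $G\stackrel{\alpha}{\curvearrowright}(X,\mu)$ and $H\stackrel{\beta}{\curvearrowright}(Y,\nu)$
are Shannon orbit equivalent free p.m.p.\ actions of finitely generated amenable groups, for example
finitely generated virtually Abelian groups. Then $h(\alpha)=h(\beta)$.
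\end{theoremi}

The earlier proofs restrict the cocycle to a sparse subset of a F{\o}lner set, show that its entropy
there is negligible, and then condition on it. In \cite{Aus16,KerLi21} the restriction is
controlled by means of sparse connected graphs, which are available only under superlinear growth.
For virtually cyclic $G$ it is controlled in \cite{KerLi24} by counting products in
the virtually Abelian group $H$, and the entropies are then compared using the ergodic decomposition, the
Jewett--Krieger theorem, and the variational principle. The other cases of the theorem in \cite{KerLi24}
depend on \cite{KerLi21}.

Here we do not try to make the entropy of the cocycle small. Place the two actions on one space so that they have
the same orbits, and let $\sP$ be a partition of finite entropy which refines the cocycle partitions of
the generators of $G$. The $\sP$-label of a point then tells us where its $G$-neighbours lie in its $H$-orbit.
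To read the $\alpha$-name of a point over a connected F{\o}lner set is therefore to read some coordinates of its
$\beta$-name, each coordinate being dictated by the labels already read. Shearer's inequality
remains true for coordinates chosen in this way (Lemma~\ref{L-Shearer}), and it bounds the entropy of
$\sP$ under $\alpha$ by the entropy of $\sP$ under $\beta$. There is no division into cases, and none of
the results mentioned above is used.

Shearer's inequality comes from \cite{CGFS86}. Applying it to the translates of a finite set is the known route to the
infimum formula for the entropy of an amenable group action (see \cite{DowFreRom16}), and our argument is modelled on that
application. The proof of Lemma~\ref{L-Shearer} combines Gibbs' inequality with the
one-coordinate-at-a-time induction familiar from Finner's generalization of H{\"o}lder's inequality \cite{Fin92}.
Lemma~\ref{L-Folner} is an integrated variant of \cite[Lemma~2.1]{KerLi24}, and the propagation of
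cocycle values along connected sets is already central to \cite{Aus16,KerLi21}.

With one more step we can dispense with finite generation.

\begin{theoremi}\label{T-general}
The conclusion of Theorem~\ref{T-fg} also holds when $G$ and $H$ are countable amenable groups neither of
which is locally finite.
\end{theoremi}

The introduction to \cite{KerLi24} asks whether this is true when one of the two groups is
finitely generated and virtually Abelian. To our knowledge Theorems~\ref{T-fg} and \ref{T-general} are new
when one group is virtually cyclic and the other is not a finitely generated virtually Abelian group.
By a theorem of Vershik, invariance fails for infinite locally finite groups
(see \cite{Ver95} and the introduction to \cite{KerLi21}). Combined with the Ornstein--Weiss
classification of Bernoulli actions by entropy \cite{OrnWei87}, Theorem~\ref{T-general} also recovers the
Bernoulli rigidity in \cite[Theorem~B]{KerLi24}. We do not discuss the separate result on odometers in that paper.

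Section~\ref{S-preliminaries} fixes notation. Section~\ref{S-entropy} contains the whole proof of
Theorem~\ref{T-fg}, and Section~\ref{S-general} supplies the extra step for Theorem~\ref{T-general}.

\section{Preliminaries}\label{S-preliminaries}

Groups are countable. Partitions are countable and measurable, and their null members are discarded.
For a partition $\sP$ of a probability space $(X,\mu)$ we let $I_\sP(x)=-\log\mu(A)$ for $x\in A\in\sP$,
so that the {\it Shannon entropy} of $\sP$ is $\Ent(\sP)=\int I_\sP\,d\mu$.
Besides the monotonicity and subadditivity of Shannon entropy and its conditional version, we need
Gibbs' inequality: if $m:\sP\to(0,1]$ satisfies $\sum_{A\in\sP}m(A)\le1$, then
\begin{equation}\label{E-Gibbs}
\Ent(\sP)\le-\sum_{A\in\sP}\mu(A)\log m(A).
\end{equation}
This follows by applying $\log u\le u-1$ to $u=m(A)/\mu(A)$.

Given a p.m.p.\ action $G\stackrel{\alpha}{\curvearrowright}(X,\mu)$ and a finite set $F\subseteq G$, put
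$\sP_\alpha^F=\bigvee_{g\in F}\alpha_g^{-1}\sP$, with $\sP_\alpha^\emptyset=\{X\}$.
A {\it F{\o}lner sequence} for $G$ is a sequence of nonempty finite sets $F_n\subseteq G$ with
$|gF_n\setminus F_n|/|F_n|\to0$ for each $g\in G$. It is enough to check this on a generating set.
If $G$ is amenable and $\sR$ is a finite partition, then $\Ent(\sR_\alpha^{F_n})/|F_n|$ converges to a limit
$h(\alpha,\sR)$ which is the same for all F{\o}lner sequences \cite[Section~9.3]{KerLi16}. The {\it entropy} $h(\alpha)$ is
the supremum of these limits over all finite $\sR$.
For every partition $\sP$ with $\Ent(\sP)<\infty$ we have
\begin{equation}\label{E-countable}
\inf_F\frac{1}{|F|}\Ent(\sP_\alpha^F)\le h(\alpha),
\end{equation}
the infimum being over nonempty finite sets $F\subseteq G$. Indeed for $\eps>0$ there is a finite coarsening $\sR$ of $\sP$ with
$\Ent(\sP|\sR)<\eps$, and then $\Ent(\sP_\alpha^{F_n})\le\Ent(\sR_\alpha^{F_n})+\eps|F_n|$ for all $n$.

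Two free p.m.p.\ actions $\alpha$ of $G$ and $\beta$ of $H$ are {\it orbit equivalent} if, after
discarding invariant null sets, their spaces can be identified by a measure isomorphism in such a way that the actions have
the same orbits. We always make this identification, and call the common space $(X,\mu)$. The {\it cocycles}
$\kappa:G\times X\to H$ and $\lambda:H\times X\to G$ are determined by
\[
\alpha_gx=\beta_{\kappa(g,x)}x\qquad\text{and}\qquad\beta_tx=\alpha_{\lambda(t,x)}x ,
\]
and freeness gives $\kappa(sg,x)=\kappa(s,\alpha_gx)\kappa(g,x)$. Let $\sQ_g$ be the partition of $X$ into the level sets of
$\kappa(g,\cdot)$. The cocycle $\kappa$ is {\it Shannon} if $\Ent(\sQ_g)<\infty$ for all $g\in G$. The actions are
{\it Shannon orbit equivalent} if the identification can be chosen so that $\kappa$ is Shannon and $\lambda$ is Shannon in the
analogous sense.

For a finite symmetric set $K\subseteq G$, consider the graph on $G$ which joins $g$ to $sg$ for $s\in K$. The
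{\it $K$-components} of a finite set $F\subseteq G$ are the components of the induced graph on $F$, and $F$ is
{\it $K$-connected} if there is only one. We write $\partial_KF$ for the number of pairs $(s,g)\in K\times F$ with $sg\notin F$.
If $G$ is amenable then for every $\delta>0$ there is a finite set $F\subseteq G$ such that
\begin{equation}\label{E-connected}
e_G\in F,\qquad F\text{ is $K$-connected},\qquad\partial_KF\le\delta|F|.
\end{equation}
To see this, take a nonempty finite set satisfying the inequality. Both sides are additive over $K$-components, so some
component satisfies it too, and a right translate of this component contains $e_G$.

\section{Entropy and Shannon orbit equivalence}\label{S-entropy}

\begin{lemma}\label{L-Folner}
Let $\alpha$ and $\beta$ be free p.m.p.\ actions of $G$ and $H$ on $(X,\mu)$ with the same orbits, and let $\{F_n\}$ be a
F{\o}lner sequence for $G$. Then for every finite set $L\subseteq H$ and integrable function $f\ge0$ on $X$,
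\[
\limsup_{n\to\infty}\frac{1}{|F_n|}\int\sum_{t\in L^{-1}\kappa(F_n,x)}f(\beta_tx)\,d\mu(x)\le\int f\,d\mu .
\]
\end{lemma}

\begin{proof}
Since $\beta$ is free, the integrand on the left is the sum of $f$ over the set of points $\beta_s\alpha_gx$ with $s\in L^{-1}$ and $g\in F_n$.
Those which lie in $\alpha_{F_n}x$ contribute at most $\sum_{g\in F_n}f(\alpha_gx)$, which has integral
$|F_n|\int f\,d\mu$. For the others we have $\lambda(s,\alpha_gx)g\notin F_n$. Substituting $y=\alpha_gx$, we see that their
contribution to the integral is at most
\[
\sum_{s\in L^{-1}}\sum_{g\in F_n}\int_{\{y\,:\,\lambda(s,y)g\notin F_n\}}f(\beta_sy)\,d\mu(y)
=\sum_{s\in L^{-1}}\int f(\beta_sy)\,|\lambda(s,y)F_n\setminus F_n|\,d\mu(y).
\]
This is $o(|F_n|)$ by the dominated convergence theorem.
\end{proof}

When $\sC_0$ is trivial and the maps $w_i$ are constant, the next lemma is an instance of Shearer's inequality for a cover by translates of $L$.
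Only the case $\sC_0=\{X\}$ is needed for Theorem~\ref{T-fg}.

\begin{lemma}\label{L-Shearer}
Let $H\stackrel{\beta}{\curvearrowright}(X,\mu)$ be a p.m.p.\ action, $\sP$ and $\sC_0$ partitions of $X$, and
$w_1,\dots,w_k:X\to H$ measurable maps. For $i=1,\dots,k$ let $\sC_i$ be the partition obtained by subdividing $\sC_{i-1}$ according to
which member of $\sP$ contains $\beta_{w_i(x)}x$, and suppose that $w_i$ is constant on each member of $\sC_{i-1}$.
Put $W(x)=\{w_1(x),\dots,w_k(x)\}$. Then for every nonempty finite set $L\subseteq H$,
\[
\Ent(\sC_k)\le\Ent(\sC_0)+\frac{1}{|L|}\int\sum_{t\in L^{-1}W(x)}I_{\sP_\beta^L}(\beta_tx)\,d\mu(x).
\]
\end{lemma}

\begin{proof}
Let $0\le i\le k$ and $C\in\sC_i$. The set $V=\{w_1(x),\dots,w_i(x)\}$ is the same for all $x\in C$, and $C$ lies in a single
member of $\sP_\beta^V$. For $t\in H$ let $C_t$ be the member of $\sP_\beta^{V\cap Lt}$ containing $C$, so that $C_t=X$ unless
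$t\in L^{-1}V$. Let $\widehat C$ be the member of $\sC_0$ containing $C$, and define
\[
m_i(C)=\mu(\widehat C)\prod_{t\in H}\mu(C_t)^{1/|L|}.
\]

We claim that $\sum_{C\in\sC_i}m_i(C)\le1$. This is clear for $i=0$. Let $i\ge1$ and $C\in\sC_{i-1}$, and let $w$ be the value of $w_i$ on $C$.
The members of $\sC_i$ inside $C$ are the nonnull sets $D=C\cap\beta_w^{-1}A$ with $A\in\sP$. For such a $D$ we have
$D_t=C_t\cap\beta_w^{-1}A$ if $t$ is one of the $|L|$ elements of $L^{-1}w$, and $D_t=C_t$ otherwise. By the inequality of arithmetic and
geometric means,
\[
\frac{m_i(D)}{m_{i-1}(C)}=\prod_{t\in L^{-1}w}\mu(\beta_w^{-1}A\,|\,C_t)^{1/|L|}
\le\frac{1}{|L|}\sum_{t\in L^{-1}w}\mu(\beta_w^{-1}A\,|\,C_t).
\]
The right side sums to $1$ over $A\in\sP$. Thus $\sum_{D\subseteq C}m_i(D)\le m_{i-1}(C)$, and the claim follows by induction.

Now let $x\in C\in\sC_k$. The set $C_t$ includes the member of $\sP_\beta^{Lt}=\beta_t^{-1}\sP_\beta^L$ containing $x$, and so
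$-\log\mu(C_t)\le I_{\sP_\beta^L}(\beta_tx)$. Hence
\[
-\log m_k(C)\le I_{\sC_0}(x)+\frac{1}{|L|}\sum_{t\in L^{-1}W(x)}I_{\sP_\beta^L}(\beta_tx).
\]
Integrate over $x$ and apply (\ref{E-Gibbs}) to $\sC_k$ and $m_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-fg}]
By symmetry it suffices to show that $h(\alpha,\sR)\le h(\beta)$ for every finite partition $\sR$.
Fix a finite symmetric generating set $S$ for $G$ and put
\[
\sP=\sR\vee\bigvee_{s\in S}\sQ_s .
\]
Since $\kappa$ is Shannon, $\Ent(\sP)<\infty$. By (\ref{E-connected}) there is a F{\o}lner sequence $\{F_n\}$ for $G$ consisting of
$S$-connected sets containing $e_G$.

Fix $n$ and list the elements of $F_n$ as $g_1=e_G,g_2,\dots,g_k$ so that for each $i>1$ we have $g_i=s_ig_{j(i)}$ with $s_i\in S$ and $j(i)<i$.
Take $\sC_0=\{X\}$ and $w_i=\kappa(g_i,\cdot)$. As $\beta_{w_i(x)}x=\alpha_{g_i}x$, the partitions in Lemma~\ref{L-Shearer} are
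$\sC_i=\sP_\alpha^{\{g_1,\dots,g_i\}}$. We check by induction that $w_i$ is constant on each member of $\sC_{i-1}$. We have $w_1=e_H$, and for $i>1$
\begin{equation}\label{E-cocycle}
w_i(x)=\kappa(s_i,\alpha_{g_{j(i)}}x)\,w_{j(i)}(x).
\end{equation}
The first factor is constant on each member of $\sC_{i-1}$ because $\sP$ refines $\sQ_{s_i}$ and $j(i)<i$, and so is the second by the
induction hypothesis. For every nonempty finite set $L\subseteq H$, Lemma~\ref{L-Shearer} now gives
\begin{equation}\label{E-main}
\Ent(\sR_\alpha^{F_n})\le\Ent(\sC_k)\le\frac{1}{|L|}\int\sum_{t\in L^{-1}\kappa(F_n,x)}I_{\sP_\beta^L}(\beta_tx)\,d\mu(x).
\end{equation}
Divide by $|F_n|$ and let $n\to\infty$. By Lemma~\ref{L-Folner}, applied to the integrable function $I_{\sP_\beta^L}$, we get
\[
h(\alpha,\sR)\le\frac{1}{|L|}\Ent(\sP_\beta^L).
\]
Taking the infimum over $L$ and using (\ref{E-countable}) for $\beta$, we conclude that $h(\alpha,\sR)\le h(\beta)$.
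\end{proof}

\section{Infinitely generated groups}\label{S-general}

If $G$ is not finitely generated then $\sP$ can no longer record the cocycle on a whole generating set. We record it on the generators of an infinite subgroup,
and pay for the few remaining steps through $\sC_0$. The idea of using expensive edges only rarely is also behind
the sparse connectivity of \cite{KerLi21}.

\begin{proof}[Proof of Theorem~\ref{T-general}]
Again it suffices to show that $h(\alpha,\sR)\le h(\beta)$ for every finite partition $\sR$.
Since $G$ is not locally finite, it has a finite symmetric subset $S$ generating an infinite subgroup. Put
$\sP=\sR\vee\bigvee_{s\in S}\sQ_s$. Choose finite symmetric sets $S\subseteq K_1\subseteq K_2\subseteq\cdots$ with union $G$, and set
$M_n=1+\max_{s\in K_n}\Ent(\sQ_s)$. By (\ref{E-connected}) there are $K_n$-connected finite sets $F_n$ containing $e_G$ with
\[
\partial_{K_n}F_n\le\frac{|F_n|}{nM_n},
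\]
and these form a F{\o}lner sequence for $G$. As $S$ generates an infinite subgroup, each $S$-component of $F_n$ contains an element $g$ such that
$sg\notin F_n$ for some $s\in S$. There are thus at most $\partial_{K_n}F_n$ of these components.

Fix $n$ and list $F_n$ as $g_1=e_G,g_2,\dots,g_k$, with $g_i=s_ig_{j(i)}$ for some $s_i\in K_n$ and $j(i)<i$ when $i>1$, exhausting each $S$-component
by steps in $S$ before entering the next. The set $J=\{i>1:s_i\notin S\}$ then has at most $\partial_{K_n}F_n$ elements, so that the partition
\[
\sC_0=\bigvee_{i\in J}\alpha_{g_{j(i)}}^{-1}\sQ_{s_i}
\]
satisfies $\Ent(\sC_0)\le|J|M_n\le|F_n|/n$. Take $w_i=\kappa(g_i,\cdot)$, so that $\sC_i=\sC_0\vee\sP_\alpha^{\{g_1,\dots,g_i\}}$.
The first factor in (\ref{E-cocycle}) is constant on each member of $\sC_{i-1}$, by the choice of $\sC_0$ when $i\in J$ and by the choice of $\sP$ otherwise.
Thus Lemma~\ref{L-Shearer} applies as before, and yields (\ref{E-main}) with an extra term $|F_n|/n$ on the right.
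This term disappears when we divide by $|F_n|$ and let $n\to\infty$, and so Lemma~\ref{L-Folner} and (\ref{E-countable}) again give
$h(\alpha,\sR)\le h(\beta)$.
\end{proof}

\end{document}
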